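\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathfrak P}
\newcommand{\bb}{\mathfrak B}
\newcommand{\ppP}{\mathsf P}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lip}{Lip}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exponential mixing for the white-forced Navier--Stokes system in an infinite cylinder without damping}
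\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixing for white-forced Navier--Stokes flows in unbounded domains has so far been
obtained when a linear friction or the Poincar\'e inequality makes the energy
dissipative. We study the system in the cylinder $\R\times\T$, where neither is
available, with a uniform stream entering from infinity. For every viscosity and every
non-zero flux, we show that a spatially decaying noise acting in sufficiently many
directions produces a unique stationary measure among flows that are exponentially close
to the stream at upstream infinity. The laws of solutions converge to it exponentially
fast in a weighted dual-Lipschitz metric, and its mean energy is infinite. The proof
adapts the Foia\c{s}--Prodi estimate of Nersesyan and Zhao. An exponential weight turns
the stream into a damping, and a far-field estimate for the vorticity shows that the wake
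does not destroy this damping on average.

\medskip\noindent
{\bf AMS subject classifications:} 35Q30, 35R60, 37A25, 60H15, 76D06

\medskip\noindent
{\bf Keywords:} Undamped Navier--Stokes system, non-zero flux, exponential mixing,
Foia\c{s}--Prodi estimate, infinite-energy stationary measure
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The long-time statistics of randomly forced two-dimensional fluids is well understood in
bounded domains; see \cite{FM95,EMS01,HM06} and the monograph \cite{KS12}. In unbounded
domains, the known mixing results for the Navier--Stokes (NS) system assume either a
friction term or the Poincar\'e inequality, so that the energy is dissipated at a linear
rate. Here we treat a flow for which both are absent. In the cylinder $D:=\R\times\T$,
$\T:=\R/2\pi\mathbb Z$, with coordinates $(x,y)$, consider the problem
\begin{equation}\label{NS}
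\begin{cases}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=h+\eta,\qquad \dive u=0,\\
u\to(c,0)\ \text{ as }x\to-\infty,\qquad u|_{t=0}=u_0.
\end{cases}
\end{equation}
The viscosity $\nu>0$ and the speed $c>0$ are arbitrary, and the case $c<0$ follows by
reflection. The model describes a stream that crosses a periodic row of random stirrers.
The shear fields $(0,m(x))$ show that the Poincar\'e inequality fails in $D$ and that the
linearization at the uniform stream has no spectral gap in $L^2$.

Let $\VV$ be the Hilbert space of divergence-free fields on $D$ with finite norm
$\|U\|_\VV:=\|\cosh(x/2)U\|_{H^2}$, and let $\{e_j\}$ be an orthonormal basis in $\VV$. We
assume that $h\in\VV$ and
\begin{equation}\label{noise}
\eta=\partial_t\xi,\qquad \xi(t):=\sum_{j\ge1}b_j\beta_j(t)e_j,\qquad
\sum_{j\ge1}b_j^2\le\bb<\infty,
\end{equation}
where $\{\beta_j\}$ are independent standard Brownian motions. The state of the system is
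the vorticity $\om=\curl u$. We fix any number
\[
0<\theta\le\min\{1/4,\ c/(4\nu)\},
\]
write $\|\cdot\|$ for the norm in $L^2(D)$, and set
\[
\|\om\|_\theta:=\|e^{-\theta x}\om\|,\qquad X:=\{\om:\|\om\|_\theta<\infty\},\qquad
H:=X\cap L^2(D).
\]
Thus the vorticity decays exponentially upstream and is only square integrable
downstream. The energy $\|u-(c,0)\|^2$ may be infinite. Problem \eqref{NS} defines a
Markov process in $H$ (see Proposition~\ref{p:wp}), and our result is as follows.

\begin{maintheorem}
There is an integer $N\ge1$, depending only on $\nu,c,\theta,h,\bb$, and $\{e_j\}$, such
that, if
\begin{equation}\label{nondeg}
b_j\ne0\quad\text{for }1\le j\le N,
\end{equation}
then \eqref{NS} has exactly one stationary probability measure $\mu$ on $H$. There are
$C,\kappa>0$ and, for each $\om_0\in H$, a time $t_0(\om_0)<\infty$ such that
\[
\Big|\E f(\om(t))-\int_Hf\,\dd\mu\Big|\le C\|f\|_{\lip}\,e^{-\kappa t},\qquad t\ge t_0(\om_0),
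\]
for every bounded Lipschitz function $f:X\to\R$. For data of finite energy, one can take
$t_0=C\big(1+\|u_0-(c,0)\|_{H^1}^2+\log(1+\|\om_0\|_\theta)\big)$. The mean of the energy
$\|u-(c,0)\|^2$ under $\mu$ is infinite.
\end{maintheorem}

The admissible observables include all bounded Lipschitz functions of the restriction of
$u$ to a half-cylinder $\{x<A\}$, taken in the $H^1$ norm. We are not aware of an earlier
mixing result for the NS system in an unbounded domain with neither friction nor the
Poincar\'e inequality.

In Poincar\'e domains, stationary measures were constructed by Brze\'zniak and Li
\cite{BL06}, and exponential mixing under a bounded noise was proved by Nersesyan
\cite{N22}. For white noise, Nersesyan and Zhao established exponential mixing for the
damped complex Ginzburg--Landau equation on the line \cite{NZ23}, and then polynomial
mixing for the damped NS system in the plane \cite{NZ24}. Their approach has been carried
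over to damped wave and Schr\"odinger equations \cite{G24,NP26}. On the line without
damping, there are results for the Burgers equation, such as \cite{BCK14}, which use its
scalar structure.

The closest result is due to Zhao \cite{Z26}. It gives polynomial mixing for
infinite-energy solutions in a pipe with no-slip walls and zero flux, and answers in that
case a question of Kuksin and Shirikyan \cite{KS17}. There the Poincar\'e inequality holds
and the stationary measure has finite energy. In our setting the flux is any non-zero
number, the energy is not dissipative, and the rate is exponential. On the other hand, our
domain has no walls, so we do not solve the no-slip problem with flux. We also make no
claim about $c=0$, the whole plane, or data that decay slowly upstream.

The proof follows the idea of \cite{NZ23}. The difference of two solutions is split into a
near part and a far part. A truncated Poincar\'e inequality shows that the near part is
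controlled by a finite-dimensional feedback in the Cameron--Martin space of the noise. A
weighted estimate shows that the far part is too weak, on average in time, to overcome the
damping.

Three new difficulties arise here. First, there is no damping. We obtain one by measuring
differences in the norm $\|\cdot\|_\theta$, a device that goes back to Sattinger
\cite{S76}. The price is a cubic term, because vortices can travel against the stream.
Second, the $y$-average of the vorticity is not dissipated at any linear rate, and the
unbounded weight of \cite{NZ23} is no longer suitable. We control this average through the
Reynolds stress, which enters its equation with two derivatives, and we estimate the far
field by a concave function of a truncated enstrophy. Third, we have no Lyapunov function.
We replace it by a bound on the fraction of time spent outside a ball, and we obtain $\mu$
as the limit of a Cauchy family of laws.

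Several other ingredients are borrowed. The splitting of a flow in the cylinder into a
shear and an oscillating part is used in \cite{AM05,GS15}. The feedback is of the type used
in \cite{GMR17,BKS20,Z26}, and the coupling by successive attempts comes from
\cite{H02,M02,KS12}. The monotone weight in Section~\ref{s:growth} is that of Kato's
smoothing argument \cite{K83}.

Section~\ref{s:main} constructs the coupling and reduces Main Theorem to three of its
properties. Section~\ref{s:stab} contains the Foia\c{s}--Prodi estimate and the growth
estimates. The three properties are checked in Section~\ref{s:proof}. The Appendix contains
the auxiliary results and the proof that the mean energy is infinite.

\subsubsection*{Notation}

We write $\bar g$ for the average of $g$ in $y$ and set $\tilde g:=g-\bar g$, so that
$\|\tilde g\|\le\|\partial_yg\|$. Functions of $x$ are also viewed as functions on $D$. The
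norm in $H$ is given by $\|\om\|_H^2:=\|\om\|^2+\|\om\|_\theta^2$. The Borel subsets of $H$
are Borel in $X$. For $f:X\to\R$, the norm $\|f\|_{\lip}$ is the sum of $\sup|f|$ and the
Lipschitz constant, and $\|\cdot\|^*_{\mathcal L}$ is the dual norm. It makes the space of
probability measures on $X$ complete and metrizes weak convergence. We write
$(f,\mu):=\int f\dd\mu$.

Let $E_N$ be the span of $e_1,\dots,e_N$, and let $\ppP_N$ be the orthogonal projection in
$X$ onto $\curl E_N$. We set
\[
a:=c\theta/2,\qquad S(t):=e^{t(\nu\partial_x^2-c\partial_x)},\qquad
I_t(\om_0):=\int_0^t\|S(s)\bar\om_0\|\dd s.
\]
For a solution $\om$ and $A\ge1$, we define
\[
Y:=\|\nabla\om\|,\qquad Y_A:=\|\nabla\om\|_{L^2(|x|\ge A)},\qquad
J(t):=\int_0^t(1+Y^2+\|\om\|)\dd s.
\]
A prime indicates the same quantities for a second solution $\om'$. In
Sections~\ref{s:stab} and~\ref{s:proof}, constants denoted by $C$ depend only on
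$\nu,c,\theta,\|h\|_\VV,\bb$. Elsewhere they may also depend on the other fixed data. For a
continuous local martingale $M$ with $M(0)=0$, we shall use the inequality
\begin{equation}\label{mart}
\pP\Big\{\sup_{t\ge0}\big(M(t)-\tfrac\gamma2\langle M\rangle(t)\big)\ge r\Big\}\le e^{-\gamma r},
\qquad\gamma,r>0.
\end{equation}

\section{Main result and construction of a mixing extension}\label{s:main}

For $\zeta\in X$ with Fourier coefficients $\zeta_k(x)$ in $y$, the Biot--Savart law is
$\KK\zeta:=(0,m)+(-\partial_y\psi,\partial_x\psi)$, where
\[
m(x):=\int_{-\infty}^x\bar\zeta(x')\dd x',\qquad
\psi:=-\sum_{k\ne0}\frac{e^{iky}}{2|k|}\,e^{-|k||\cdot|}*\zeta_k.
\]
The first component of $\KK\zeta$ has zero average in $y$. The next two statements are
proved in the Appendix.

\begin{lemma}\label{l:BS}
For $\zeta\in X$, $\om\in H$, $U=\KK\om$, and $A\ge1$, we have
\begin{gather}
\|e^{-\theta x}\KK\zeta\|_{H^1}\le C\|\zeta\|_\theta,\label{BS1}\\
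\|\tilde U\|_{H^1}+\|U_1\|_{L^\infty}\le CY,\qquad
\|U_1\|_{L^\infty(|x|\ge2A)}\le C(Y_A+e^{-A}Y),\label{BS2}
\end{gather}
where $C$ depends only on $\theta$.
\end{lemma}

Writing $u=(c,0)+U$, we study \eqref{NS} in the form
\begin{equation}\label{vort}
\partial_t\om+(c\partial_x+U\cdot\nabla)\om-\nu\Delta\om=\curl(h+\partial_t\xi+F),\qquad
U=\KK\om,
\end{equation}
with $F=0$. We shall also need \emph{feedbacks} $F=F(t,\ppP_N\om)$. By this we mean bounded
progressively measurable maps with values in $E_N$ that are uniformly Lipschitz in the
second argument.

\begin{proposition}\label{p:wp}
For any $\om_0\in H$ and any feedback, \eqref{vort} has an adapted solution such that
$\om\in C(\R_+;H)$ and $\nabla\om\in L^2_{\rm loc}(\R_+;H)$ almost surely. For each
continuous path $\xi$ in $\VV$, there is at most one solution in this class. If $F=0$, the
solutions form a strong Markov family, and
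\begin{align}
\dd\!\int\varphi\om^2+2\nu\!\int\varphi|\nabla\om|^2\dd t
&=\int\big(\varphi'(c+U_1)+\nu\varphi''\big)\om^2\dd t
+\sum_jb_j^2\!\int\varphi(\curl e_j)^2\dd t\notag\\
&\quad+2\int\varphi\om\curl(h\,\dd t+\dd\xi)\label{ito}
\end{align}
for any smooth $\varphi=\varphi(x)\ge0$ with
$\varphi+|\varphi'|+|\varphi''|\le C(1+e^{-2\theta x})$.
\end{proposition}

Let $m:=\bar U_2$, and let $\RR:=\overline{U_1\tilde U_2}$ be the Reynolds stress. Since
$\dive U=0$ and $\bar U_1=0$, we have $\overline{U_1\om}=\partial_x\RR$. Averaging
\eqref{vort} with $F=0$ in $y$ and integrating from $x=-\infty$, where all the terms vanish,
we get
\begin{equation}\label{mean}
\partial_tm+c\partial_xm-\nu\partial_x^2m+\partial_x\RR=\bar h_2+\partial_t\bar\xi_2.
\end{equation}
Together, \eqref{vort} and \eqref{mean} say that $u$ satisfies \eqref{NS} with a pressure
that is periodic in $y$.

Let $\PP_t$ and $\PP_t^*$ be the Markov semigroups. The ratio $I_t(\om_0)/t$ is
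non-increasing and tends to zero. Given a constant $C_0$, to be fixed in
Lemma~\ref{l:occ}, we can therefore define
\[
T(\om_0):=\min\big\{t\ge C_0\big(1+\|\om_0\|^2+\log(1+\|\om_0\|_\theta)\big):\ I_t(\om_0)\le t\big\}.
\]
If $m_0\in L^2$, then $\bar\om_0=\partial_xm_0$ gives $I_t(\om_0)\le C\sqrt t\,\|m_0\|$.
Hence Main Theorem, apart from its last assertion, follows from the next result.

\begin{theorem}\label{t:1}
If $N$ is large enough and \eqref{nondeg} holds, then there is a unique stationary measure
$\mu$ on $H$. It satisfies $\int(\|\om\|+\|\nabla\om\|^2)\,\mu(\dd\om)<\infty$, and there are
$C,\kappa>0$ such that
\[
\|\PP_t^*\delta_{\om_0}-\mu\|_{\mathcal L}^*\le Ce^{-\kappa t}\qquad
\text{for }\om_0\in H,\ t\ge2T(\om_0).
\]
\end{theorem}

\noindent{\it Construction of the extension.} We build a pair of noises $(\xi,\xi')$ and the
corresponding pair of solutions $(\om,\om')$ of \eqref{vort} with $F=0$. The construction
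depends on $N$ and on positive parameters $\lambda,L$, and $d<\delta_0$. We set
\[
\delta(t):=\delta_0e^{-at/8},\qquad
\CC:=\{(\om,\om')\in H\times H:\ \|\om\|,\|\om'\|\le L,\ \|\om-\om'\|_\theta\le d\}.
\]
Two stages alternate, and time is counted from the beginning of the current stage.

In the \emph{free stage}, both solutions are driven by the same noise until the pair enters
$\CC$.

The \emph{binding stage} starts in $\CC$ and consists of blocks $[k,k+1]$, $k\ge0$. On such a
block, take a fresh copy $\xi$ of the noise and the solution $\om$ driven by it. Let
$\hat\om$ start from $\om'(k)$ and solve \eqref{vort} with the same $\xi$ and with the
feedback $F\in E_N$ defined by
\begin{equation}\label{feedback}
\curl F=\lambda\,\pi_k\big(\ppP_N(\om-\hat\om)\big).
\end{equation}
Here $\pi_k$ is the radial retraction of $X$ onto the ball of radius $\delta(k)$, and we use
that $\curl$ is injective on $\VV$. Put $\Phi(\xi)(t):=\xi(t)+\int_k^tF\dd s$. By gluing a
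maximal coupling to the pair $(\xi,\Phi(\xi))$, we obtain a path $\xi'$ with the law of $\xi$
such that $\pP\{\xi'\ne\Phi(\xi)\}$ is the total variation distance between the laws of $\xi$
and $\Phi(\xi)$. This can be done measurably in the initial pair
\cite[Theorem~1.2.28]{KS12}. Let $\om'$ be driven by $\xi'$. By uniqueness, $\om'=\hat\om$ on
the block whenever $\xi'=\Phi(\xi)$.

The block is \emph{successful} if $\xi'=\Phi(\xi)$ and $\|\om(t)-\om'(t)\|_\theta<\delta(t)$
for all $t\in[k,k+1]$. The binding stage ends at the right endpoint $\sigma$ of the first
unsuccessful block, and a new free stage begins. If all the blocks are successful, then
$\sigma=\infty$.

Given the past, each piece of $\xi$ and of $\xi'$ is a Wiener path, run either for unit time
or up to one of its own stopping times. Hence, from the beginning of any stage onwards, each
of the two noises is a Wiener process independent of the past. In particular, $(\om,\om')$
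is a coupling of two solutions of \eqref{NS}.

\begin{theorem}\label{t:2}
If $N$ is large enough and \eqref{nondeg} holds, then the parameters, a closed set
$\GG\subset H$, and constants $C,\gamma>0$ can be chosen so that the following properties
hold.
\begin{enumerate}
\item {\rm(Occupation):} Let $B_t$ be the time spent by a solution outside $\GG$ during
$[0,t]$. Then $\pP\{B_t>t/5\}\le Ce^{-\gamma t}$ for $\om_0\in H$ and $t\ge T(\om_0)$.
\item {\rm(Recurrence):} For any initial pair, the time $O$ spent in $\GG\times\GG$ during the
free stage satisfies $\E e^{\gamma O}\le C$.
\item {\rm(Exponential squeezing):} For any initial pair in $\CC$, we have
$\pP\{\sigma<\infty\}\le1/2$ and $\pP\{\sigma=k+1\}\le Ce^{-\gamma k}$ for $k\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Derivation of Theorem~\ref{t:1} from Theorem~\ref{t:2}]
{\it Step 1.} Start the coupling from initial laws $\mu_1,\mu_2$ on $H$. Let $\ell$ be the
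starting time of the binding stage that never ends, with $\ell=\infty$ if there is none. Let
$\Theta$ be the sum of the times $O$ over all free stages and of the durations of all finite
binding stages. By properties 2 and 3, there is $\gamma'>0$ such that, for each free stage
and the binding stage after it, conditionally on the past,
\[
\E\big(e^{\gamma'(O+\sigma)};\ \sigma<\infty\big)\le3/4,\qquad \E e^{\gamma'O}\le2.
\]
Summing over the number of finite binding stages, we get $\E e^{\gamma'\Theta}\le8$.

Before time $\ell$, the pair spends at most the time $\Theta$ in $\GG\times\GG$. Hence $\ell>t$
implies $t\le\Theta+B_t+B_t'$. On the other hand, $\ell\le t$ implies
$\|\om(2t)-\om'(2t)\|_\theta\le\delta(t)$. Therefore
\begin{equation}\label{couple}
\|\PP_{2t}^*\mu_1-\PP_{2t}^*\mu_2\|^*_{\mathcal L}\le\delta(t)+16e^{-\gamma't/2}
+2\sum_{i=1,2}\pP_{\mu_i}\{B_t>t/4\}.
\end{equation}

{\it Step 2.} Take $\mu_1=\delta_{\{0\}}$, the Dirac mass at $0$, and $\mu_2=\PP_s^*\mu_1$ with
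$s\in[0,1]$. By the Markov property,
$\pP_{\mu_2}\{B_t>t/4\}\le\pP_{\mu_1}\{B_{t+1}>(t+1)/5\}$ for $t\ge4$. So \eqref{couple} and
property 1 give
\[
\|\PP_{t+s}^*\mu_1-\PP_t^*\mu_1\|^*_{\mathcal L}\le Ce^{-\kappa t}.
\]
It follows that $\PP_t^*\mu_1$ converges exponentially fast to a probability measure $\mu$ on
$X$. Applying \eqref{couple} with $\mu_2=\delta_{\om_0}$, we obtain the required rate.

{\it Step 3.} The averages $\mu^t:=t^{-1}\int_0^t\PP_s^*\mu_1\dd s$ also converge to $\mu$. By
\eqref{J} below, $\E J(t)\le C(1+t)$ when $\om_0=0$. The function $\|\om\|+\|\nabla\om\|^2$
is lower semicontinuous on $X$, so it is $\mu$-integrable. In particular, $\mu(H)=1$.

Let $f$ be bounded and Lipschitz on $X$, and let $s>0$. By \eqref{stab} and \eqref{J} below,
$\PP_sf$ is continuous for the norm of $X$ on each set $\{\om\in H:\|\om\|\le n\}$. This set
is closed in $X$, and its complement has measure at most $C/n$ under $\mu$ and under $\mu^t$,
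$t\ge1$. The Tietze extension theorem then gives $(\PP_sf,\mu^t)\to(\PP_sf,\mu)$. Since
$|(\PP_sf-f,\mu^t)|\le2s\sup|f|/t$, the measure $\mu$ is stationary. Finally, if $\mu'$ is any
stationary measure on $H$, then $(f,\mu')=(\PP_tf,\mu')\to(f,\mu)$ by dominated convergence.
Thus $\mu'=\mu$.
\end{proof}

\section{Stability of solutions}\label{s:stab}

\subsection{Foia\c{s}--Prodi type estimate}

The following lemma is a weighted variant of the truncated Poincar\'e inequality of
\cite{NZ23}. It is proved in the Appendix.

\begin{lemma}\label{l:TP}
For any $\e>0$, $A\ge1$, and all sufficiently large $N$, we have
\[
\|q\|_{L^2(|x|\le2A)}+\|q\|_{L^4(|x|\le2A)}\le\e\|q\|_{H^1}+N\|\ppP_N\zeta\|_\theta
\]
whenever $q=e^{-\theta x}\zeta\in H^1(D)$.
\end{lemma}

Let $\lambda\ge0$. Suppose that $\om$ solves \eqref{vort} with $F=0$, and that $\om'$ solves it
with the same path $\xi$ and with $\curl F=\lambda\ppP_N(\om-\om')$. We assume that both belong
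to the class of Proposition~\ref{p:wp}, and we set $\zeta:=\om-\om'$.

\begin{proposition}\label{p:FP}
If $\lambda=0$, then
\begin{equation}\label{stab}
\|\zeta(t)\|_\theta^2\le\|\zeta(0)\|_\theta^2\exp\Big(-at+C\int_0^t(Y^2+Y'^2)\dd s\Big).
\end{equation}
Moreover, for any $\e>0$ there is $C_\e>0$ with the following property. For any $A\ge C_\e$ and
all sufficiently large $N$, there is $\lambda>0$ such that
\begin{equation}\label{FP}
\|\zeta(t)\|_\theta^2\le\|\zeta(0)\|_\theta^2
\exp\Big(-at+\e\big(J(t)+J'(t)\big)+C_\e\int_0^t(Y_A+Y_A')\dd s\Big).
\end{equation}
\end{proposition}

\begin{proof}
With $w:=\KK\zeta$ and $U':=\KK\om'$, we have
\[
\partial_t\zeta+(c\partial_x+U'\cdot\nabla)\zeta+w\cdot\nabla\om-\nu\Delta\zeta
=-\lambda\ppP_N\zeta.
\]
Put $q:=e^{-\theta x}\zeta$ and multiply the equation by $e^{-2\theta x}\zeta$. This is justified
by cut-offs in $x$, which do not see the possibly unbounded component $U_2'$. We get
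\begin{align*}
\frac12\frac{\dd}{\dd t}\|q\|^2+(c\theta-\nu\theta^2)\|q\|^2+\nu\|\nabla q\|^2
&+\lambda\|\ppP_N\zeta\|_\theta^2\\
&=-\theta\int U_1'q^2-\int e^{-\theta x}(w\cdot\nabla\om)\,q.
\end{align*}
Let $\mathcal I$ be the right-hand side, and let $a_0:=\min\{a,\nu\}/2$. Since
$c\theta-\nu\theta^2\ge a$, it follows that
\begin{equation}\label{energy}
\frac12\frac{\dd}{\dd t}\|q\|^2+\frac a2\|q\|^2+a_0\|q\|_{H^1}^2
+\lambda\|\ppP_N\zeta\|_\theta^2\le\mathcal I.
\end{equation}
By \eqref{BS1}, $\|e^{-\theta x}w\|_{L^4}\le C\|q\|$. Together with \eqref{BS2}, this gives
$\mathcal I\le C(Y+Y')\|q\|\|q\|_{H^1}$. The Young and Gronwall inequalities now yield
\eqref{stab}.

To prove \eqref{FP}, split the integrals in $\mathcal I$ at $|x|=2A$. By \eqref{BS2} and the
inequality $\|q\|_{L^4}^2\le C\|q\|\|q\|_{H^1}$, the far part is at most
\[
C(Y_A'+e^{-A}Y')\|q\|^2+CY_A\|q\|^{3/2}\|q\|_{H^1}^{1/2}.
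\]
By Lemma~\ref{l:TP} with a parameter $\e_1$, the near part is at most
\[
C(Y+Y')\|q\|\big(\e_1\|q\|_{H^1}+N\|\ppP_N\zeta\|_\theta\big).
\]
Take $\lambda:=N^2/\e_1^2$. Then \eqref{energy} and Young's inequality give
\[
\frac{\dd}{\dd t}\|q\|^2\le
\Big(-a+C\big(Y_A'+e^{-A}Y'+Y_A^{4/3}+\e_1^2(Y^2+Y'^2)\big)\Big)\|q\|^2.
\]
It remains to use $Y_A^{4/3}\le\e_1^2Y^2+\e_1^{-1}Y_A$ and $Y'\le1+Y'^2$, and to choose $\e_1$
small and $A$ large in terms of $\e$.
\end{proof}

\subsection{Growth estimates for the mean mode and the far field}\label{s:growth}

From now on, all solutions correspond to $F=0$. Let $z$ be the solution of
\[
\partial_tz+c\partial_xz-\nu\partial_x^2z=\bar h_2+\partial_t\bar\xi_2,\qquad z(0)=0.
\]

\begin{lemma}\label{l:mean}
For every path of the noise and all $t\ge0$,
\[
\int_0^t\|\om\|\dd s\le I_t(\om_0)+\int_0^t\|\partial_xz\|\dd s+C\int_0^t(1+Y^2)\dd s.
\]
\end{lemma}

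\begin{proof}
Differentiating \eqref{mean} in $x$, we obtain
\[
\bar\om(t)=S(t)\bar\om_0+\partial_xz(t)-\int_0^tS(t-s)\partial_x^2\RR(s)\dd s.
\]
By \eqref{BS2}, $\|\RR\|_{W^{1,1}(\R)}\le CY^2$. The first two derivatives of the heat kernel
have $L^2$ norms $C\tau^{-3/4}$ and $C\tau^{-5/4}$. Hence
\[
\|S(\tau)\partial_x^2\RR\|\le C\min\{\tau^{-3/4},\tau^{-5/4}\}\,Y^2.
\]
This kernel is integrable on $(0,\infty)$. We conclude by integrating in time and using
$\|\tilde\om\|\le Y\le1+Y^2$.
\end{proof}

\begin{proposition}\label{p:growth}
There are $K\ge1$ and $\gamma_0\in(0,1]$, depending only on $\nu,c,\theta,\|h\|_\VV,\bb$, with the
following property. For any $\om_0\in H$, $A\ge1$, and $r>0$, with probability at least
$1-3e^{-\gamma_0r}$, we have for all $t\ge0$
\begin{align}
J(t)&\le K(t+r+\|\om_0\|^2)+I_t(\om_0),\label{J}\\
\int_0^tY_A\dd s&\le KA^{-1/2}J(t)+KA^{1/2}(1+\|\om_0\|)+r.\label{far}
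\end{align}
\end{proposition}

\begin{proof}
{\it Step 1: the enstrophy.} Take $\varphi=1$ in \eqref{ito}. Since
$|\int\om\curl e|\le Y\|e\|$ for $e\in\VV$, we get
\[
\dd\|\om\|^2+2\nu Y^2\dd t\le C(1+Y)\dd t+\dd M_1,\qquad \dd\langle M_1\rangle\le CY^2\dd t.
\]
By \eqref{mart} with a small $\gamma_0$, outside an event of probability at most $e^{-\gamma_0r}$,
\[
\nu\int_0^tY^2\dd s\le\|\om_0\|^2+Ct+r,\qquad t\ge0.
\]

{\it Step 2: the linear part of the mean mode.} Let
$\phi(x):=2-\frac2\pi\arctan\frac{cx}{2\nu}$. Then $1\le\phi\le3$, $\phi'<0$, and
$\nu|\phi''|\le\frac c2|\phi'|$. Set $Z_0:=\int|\phi'|z^2$. As $|\phi'|$ decays only
polynomially, $|\int\phi z\bar e_2|\le CZ_0^{1/2}\|e\|_\VV$ for $e\in\VV$. It\^o's formula gives
\[
\dd\!\int\phi z^2+\Big(2\nu\|\partial_xz\|^2+\frac c2Z_0\Big)\dd t\le C(1+Z_0^{1/2})\dd t+\dd M_2,
\qquad\dd\langle M_2\rangle\le CZ_0\dd t.
\]
Decreasing $\gamma_0$ if necessary, we find that $2\nu\int_0^t\|\partial_xz\|^2\dd s\le Ct+r$ for
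all $t$, outside an event of probability at most $e^{-\gamma_0r}$. Together with Step~1 and
Lemma~\ref{l:mean}, this proves \eqref{J}.

{\it Step 3: the far field.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ for $|x|\le A/2$ and
to $1$ for $|x|\ge A$, with $|\chi'|\le4/A$. We use \eqref{ito} with $\varphi=\chi^2$ and set
$Z:=(1+\|\chi\om\|^2)^{1/2}$. The linear terms satisfy
\[
\Big|\int(c\varphi'+\nu\varphi'')\om^2\Big|
=\Big|\int\chi\chi'\om\,(2c\om-4\nu\partial_x\om)\Big|\le\frac CAZ(\|\om\|+Y).
\]
For the cubic term, write $\om^2=\bar\om^2+\tilde\om(\om+\bar\om)$. The first summand gives no
contribution, because $\bar U_1=0$. Thus, by \eqref{BS2},
\[
\Big|\int\varphi'U_1\om^2\Big|\le\frac CA\|U_1\|_{L^\infty}\|\tilde\om\|\,\|\chi\om\|
\le\frac CAZY^2.
\]
Moreover, $\|\chi\curl e\|\le Ce^{-A/4}\|e\|_\VV$ for $e\in\VV$. The square root is concave, so
It\^o's formula yields
\[
Z(t)+\nu\int_0^t\frac{\|\chi\nabla\om\|^2}{Z}\dd s\le Z(0)+\frac CAJ(t)+M_3(t),\qquad
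\langle M_3\rangle(t)\le Ce^{-A/2}t.
\]
Now $Y_A\le A^{1/2}\|\chi\nabla\om\|^2/Z+A^{-1/2}Z$ and $Z\le1+\|\om\|$. Therefore
\[
\int_0^tY_A\dd s\le CA^{1/2}(1+\|\om_0\|)+CA^{-1/2}J(t)+\nu^{-1}A^{1/2}M_3(t).
\]
Apply \eqref{mart} with $\gamma=1$ to the last term. Outside an event of probability at most
$e^{-r}$, it does not exceed $r+CAe^{-A/2}t\le r+CA^{-1/2}J(t)$. This proves \eqref{far}.
\end{proof}

\section{Proof of Theorem~\ref{t:2}}\label{s:proof}

The parameters are chosen in the following order. The set $\GG$ is fixed in
Lemma~\ref{l:occ}, and the number $L$ in Lemma~\ref{l:irr}. Then $N$ and $\lambda$, and finally
$\delta_0$ and $d$, are fixed in Section~\ref{s:sq}. Only $\delta_0$ and $d$ depend on the sizes
of the non-zero coefficients $b_j$.

\subsection{Recurrence}

\begin{lemma}\label{l:occ}
There are $L_1,L_2,C_0\ge1$, depending only on $\nu,c,\theta,\|h\|_\VV,\bb$, such that property 1
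holds for $\GG:=\{\om\in H:\|\om\|\le L_1,\ \|\om\|_\theta\le L_2\}$.
\end{lemma}

\begin{proof}
Let $t\ge T(\om_0)$ and $r=\e t$, where $\e\in(0,1]$ is chosen below. We work on the event of
Proposition~\ref{p:growth}. There $J(t)\le K_1t$ with $K_1:=3K+1$. Taking $L_1:=16K_1$, we see
that $\|\om\|>L_1$ during a time at most $t/16$.

Let $Q:=\|\om\|_\theta^2$. We use \eqref{ito} with $\varphi=e^{-2\theta x}$ and note that
$2c\theta-4\nu\theta^2\ge2a$. Splitting the cubic term at $|x|=2A$ and applying \eqref{BS2}, we get
\[
\dd Q\le\Big(-aQ+C+C(Y_A+e^{-A}Y)Q+CY\min\{Q,e^{4\theta A}\|\om\|^2\}\Big)\dd t+\dd M_4,
\]
where $\dd\langle M_4\rangle\le CQ\dd t$. Let $\Lambda\ge1$. Since $\min\{1,s\}\le s^{1/4}$,
\[
\frac{Y\min\{Q,e^{4\theta A}\|\om\|^2\}}{\Lambda+Q}\le e^{\theta A}\Lambda^{-1/4}Y\|\om\|^{1/2}
\le e^{A}\Lambda^{-1/4}(Y^2+\|\om\|).
\]
Now apply It\^o's formula to the concave function $\log(\Lambda+Q)$. Its martingale part has
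quadratic variation at most $Ct/\Lambda$. By \eqref{mart}, outside a further event of probability
at most $e^{-r}$,
\[
a\int_0^t\frac{Q\,\dd s}{\Lambda+Q}\le\log(1+Q(0))+C(e^{-A}+e^A\Lambda^{-1/4})J(t)
+C\int_0^tY_A\dd s+r.
\]
By \eqref{far}, the right-hand side is at most
\[
C\big(A^{-1/2}+e^A\Lambda^{-1/4}+\e\big)t+\log(1+Q(0))+CA^{1/2}(1+\|\om_0\|).
\]
Choose $A$, then $\Lambda$ and $\e$, so that the first term is at most $at/32$. Then choose $C_0$
so that the sum of the other two terms is at most $at/32$ for $t\ge T(\om_0)$. It follows that
$Q>\Lambda$ during a time at most $t/8$. With $L_2:=\sqrt\Lambda$, we obtain $B_t\le3t/16<t/5$
with probability at least $1-4e^{-\gamma_0\e t}$.
\end{proof}

\begin{lemma}\label{l:irr}
There are $L>0$ and $N_0\ge1$, depending only on $\nu,c,\theta,h,\bb,\{e_j\}$, with the following
property. If $b_j\ne0$ for $j\le N_0$, then for any $d>0$ there are $T,p>0$ such that any two
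solutions issued from $\GG$ and driven by the same noise enter $\CC$ by time $2T$ with probability
at least $p$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $\e_0\in(0,1]$ be a small constant, fixed in Step 2. Choose $N_0$ and
$h_0\in E_{N_0}$ with $\|h-h_0\|_\VV\le\e_0$. For $T\ge L_1^2$ and $\e_1\in(0,\e_0]$, consider the
event
\[
\Gamma:=\Big\{\sup_{t\le2T}\|\xi(t)+th_0\|_\VV\le\e_1\Big\}.
\]
The path $-th_0$ belongs to the Cameron--Martin space of $\xi$, so $p:=\pP(\Gamma)>0$. The rest of
the argument is pathwise on $\Gamma$.

Put $g:=\curl(\xi+th_0)$ and $v:=\om-g$. Then
\[
\partial_tv+(c\partial_x+U\cdot\nabla)v-\nu\Delta v
=\curl(h-h_0)+\dive\big(\nu\nabla g-((c,0)+U)g\big)=:\dive G.
\]
By \eqref{BS1} and the embedding $H^1\subset L^4$, we have
$\|G\|_H\le C(\e_0+\e_1(1+\|\om\|_H))$. Let $\Lambda>L_1+L_2$, and assume that
$\e_1(1+\Lambda)\le\e_0$. As long as $\|\om\|_H\le\Lambda$, the energy identities with weights $1$
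and $e^{-2\theta x}$ give
\[
\frac{\dd}{\dd t}\|v\|^2+\nu\|\nabla v\|^2\le C\e_0^2,\qquad
\frac{\dd}{\dd t}\|v\|_\theta^2\le C(1+Y)\|v\|_\theta^2+C.
\]
The first inequality implies
\begin{equation}\label{smallY}
\int_0^tY^2\dd s\le C(L_1^2+\e_0^2t).
\end{equation}
The two inequalities then bound $\|\om\|_H$ by a number $\Lambda_0(T,L_1,L_2)\ge L_1+L_2$ that does
not depend on $\Lambda$. Take $\Lambda:=\Lambda_0+1$ and $\e_1$ accordingly small. By continuity,
$\|\om\|_H$ cannot reach $\Lambda$, so \eqref{smallY} holds on $[0,2T]$. The same is true for
$\om'$.

{\it Step 2.} Fix $\e_0$ so small that \eqref{stab} and \eqref{smallY} imply
\[
\|\om(t)-\om'(t)\|_\theta^2\le4L_2^2\exp(-at/2+CL_1^2),\qquad t\le2T.
\]
This fixes $N_0$. Given $d$, choose $T$ so large that the right-hand side is at most $d^2$ for
$t\ge T$.

{\it Step 3.} It remains to find a time in $[T,2T]$ at which both enstrophies are bounded
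independently of $T$. We have
\[
\partial_xz(t)=\int_0^tS(s)\partial_x\overline{(h-h_0)}_2\,\dd s+\bar g(t)
+\int_0^t(\nu\partial_x^2-c\partial_x)S(t-s)\bar g(s)\dd s.
\]
The Fourier multiplier of $\int_0^tS(s)\partial_x\dd s$ is bounded by $2/c$. Also,
\[
\|(\nu\partial_x^2-c\partial_x)S(\tau)\bar g\|\le C(1+\tau^{-1/2})\|g\|_{H^1}.
\]
After decreasing $\e_1$ in terms of $T$, we get $\|\partial_xz\|\le C$ on $[0,2T]$. Since
$I_{2T}(\om_0)\le2TL_1$ and $T\ge L_1^2$, Lemma~\ref{l:mean} and \eqref{smallY} yield
\[
\int_T^{2T}(\|\om\|+\|\om'\|)\dd s\le(4L_1+C)T.
\]
With $L:=4L_1+C$, the pair therefore belongs to $\CC$ at some time in $[T,2T]$.
\end{proof}

Property 2 now follows for every $d>0$. Let $\tau$ be the end of the free stage. Let $t_1$ be the
first entrance time into $\GG\times\GG$, and let $t_{i+1}$ be the first entrance time after
$t_i+2T$. The strong Markov property and Lemma~\ref{l:irr} give
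$\pP\{t_{i+1}<\tau\}\le(1-p)^i$. Since $O\le2T\,\#\{i:t_i<\tau\}$, the variable $O$ has an
exponential moment, uniformly in the initial pair.

\subsection{Exponential squeezing}\label{s:sq}

{\it Step 1: choice of $N$ and $\lambda$.} Put $\e:=a/(8(K+L))$. Choose $A\ge\max\{1,C_\e\}$ with
$C_\e KA^{-1/2}\le\e$. Then choose $N\ge N_0$ and $\lambda$ so that \eqref{FP} holds. None of these
choices involves the individual coefficients $b_j$.

Consider a binding stage. It starts in $\CC$, so $I_t\le Lt$ for both initial points. Let
$\Omega_r$ be the event on which \eqref{J} and \eqref{far} hold for both $\om$ and $\om'$, with time
counted from the beginning of the stage. Each of them is a solution of \eqref{NS} driven by a
Wiener process, so $\pP(\Omega_r^{\mathsf c})\le6e^{-\gamma_0r}$. On $\Omega_r$, the exponent in
\eqref{FP} is at most
\begin{equation}\label{exponent}
-at+2\e\big(J(t)+J'(t)\big)+2C_\e\big(KA^{1/2}(1+L)+r\big)\le-\frac a2t+C_*(1+r),
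\end{equation}
where $C_*$ does not depend on $t$, $r$, or $d$.

{\it Step 2: failure of a block.} For $r>0$, set
\[
r_k:=r+\frac{ak}{4C_*},\qquad\delta_0:=2d\,e^{C_*(1+r)/2}.
\]
Suppose that the blocks before $[k,k+1]$ are successful, that $\xi'=\Phi(\xi)$ on this block, and
that $\Omega_{r_k}$ occurs. We claim that the block is successful.

Otherwise, let $t_*\in[k,k+1]$ be the first time at which $\|\om-\om'\|_\theta=\delta(t_*)$. The
retractions in \eqref{feedback} are inactive on $[0,t_*]$. Hence Proposition~\ref{p:FP} applies to
$(\om,\om')$ on that interval. By \eqref{exponent} and $t_*\ge k$,
\[
\|\om(t_*)-\om'(t_*)\|_\theta^2\le d^2e^{C_*(1+r)}e^{-at_*/4}=\delta(t_*)^2/4,
\]
which is a contradiction.

{\it Step 3: the cost of the feedback.} By \eqref{nondeg} and \eqref{feedback}, the map $\Phi$ adds
to $(\beta_1,\dots,\beta_N)$ an adapted drift of size at most $C'\delta(k)$. Here $C'$ depends on
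$\lambda$, $E_N$, and $b_1,\dots,b_N$. By the Girsanov theorem, the relative entropy of the law of
$\Phi(\xi)$ with respect to that of $\xi$ is at most $\frac12(C'\delta(k))^2$. Pinsker's inequality
gives $\pP\{\xi'\ne\Phi(\xi)\}\le C'\delta(k)$, conditionally on the past. Combining this with
Step~2, we obtain
\[
\pP\{\sigma=k+1\}\le6e^{-\gamma_0r_k}+C'\delta_0e^{-ak/8}.
\]
First choose $r$ so that the sum over $k\ge0$ of the first terms is at most $1/4$. Then choose $d$
so that the sum of the second terms is at most $1/4$. This proves property 3 and completes the
proof of Theorem~\ref{t:2}. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{l:BS}}

Let $\varkappa$ be the Fourier variable dual to $x$. The functions $e^{-\theta x}m$ and
$e^{-\theta x}\psi_k$ are obtained from $e^{-\theta x}\zeta_k$ by the multipliers
$(i\varkappa+\theta)^{-1}$ and $((i\varkappa+\theta)^2-k^2)^{-1}$, respectively. For $k\ne0$, we have
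$|(i\varkappa+\theta)^2-k^2|\ge\frac12(\varkappa^2+k^2)$. This gives \eqref{BS1}. The same
computation without the weight gives $\|\tilde U\|_{H^1}\le C\|\tilde\om\|\le CY$.

Next, the $k$-th coefficient of $U_1$ is bounded by $e^{-|k||\cdot|}*|\om_k|$. By the
Cauchy--Schwarz inequality, this is at most $|k|^{-1/2}\|\om_k\|_{L^2(\R)}$ everywhere. For
$|x|\ge2A$, it is at most
\[
|k|^{-1/2}\big(\|\om_k\|_{L^2(|x|\ge A)}+e^{-A}\|\om_k\|_{L^2(\R)}\big).
\]
We sum over $k\ne0$, writing $|k|^{-1/2}=|k|^{-3/2}|k|$ and using the Cauchy--Schwarz inequality
again. This proves \eqref{BS2}. \qed

\subsection{Proof of Lemma~\ref{l:TP}}

We first check that the functions $\curl e_j$ span a dense subspace of $X$. Let $\zeta\in X$ be
orthogonal to all of them. Then $\zeta$ is orthogonal to $\curl\VV$, which contains $\Delta\phi$ for
every $\phi\in C_0^\infty(D)$. Hence $e^{-2\theta x}\zeta$ is harmonic, and it belongs to
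$L^2(D,e^{2\theta x}\dd x\dd y)$. Its Fourier coefficients are combinations of $e^{\pm kx}$, or of
$1$ and $x$. As $0<\theta<1$, no non-zero such combination has this integrability. So $\zeta=0$.

If the inequality of the lemma holds for some $N$, then it holds for all larger ones. Suppose that
it fails for every $N$, with $q_N=e^{-\theta x}\zeta_N$ and $\|q_N\|_{H^1}=1$. The left-hand side is
bounded, so $\|\ppP_N\zeta_N\|_\theta\to0$. By the density just proved, $q_N\to0$ weakly in $L^2$,
and hence in $H^1$. By Rellich's theorem, the left-hand side tends to $0$. But it is larger than
$\e$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{p:wp}}

{\it Step 1: uniqueness.} The proof of \eqref{stab} is deterministic and uses only the stated
regularity. A Lipschitz feedback adds $C\|q\|^2$ to the right-hand side of \eqref{energy}. Thus any
two solutions with the same path satisfy
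\begin{equation}\label{stab2}
\|\om(t)-\om'(t)\|_\theta^2\le\|\om(0)-\om'(0)\|_\theta^2\exp\Big(C\int_0^t(1+Y^2+Y'^2)\dd s\Big).
\end{equation}

{\it Step 2: data of finite energy.} Let $\om_0\in H$ and $\KK\om_0\in H^1$. Since $2\theta\le1/2$,
we have $e^{-2\theta x}\curl e_j\in H^1$. Hence $\ppP_N\curl U$ extends to a continuous function of
$U\in L^2$. After subtracting $\xi\in C(\R_+;H^2)$, we obtain a deterministic two-dimensional NS
system with lower-order terms, in a domain without boundary. The classical energy and enstrophy
estimates (see \cite[Chapter~III]{T84}) give a global adapted solution
$U\in C(\R_+;H^1)\cap L^2_{\rm loc}(\R_+;H^2)$. It satisfies \eqref{ito}, with $h+F$ in place of $h$,
for weights that are bounded together with their derivatives.

The choice $\varphi=1$ bounds $\sup_{[0,T]}\|\om\|^2+\int_0^TY^2\dd s$ in expectation. Next, take
$\varphi_k:=(k^{-1}+e^{2\theta x})^{-1}$ and $Q_k:=\int\varphi_k\om^2$. We have
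$|\varphi_k'|+|\varphi_k''|\le C\varphi_k$ and $\|U_1\|_{L^\infty}\le CY$, so
\[
\dd\log(1+Q_k)+\frac{2\nu}{1+Q_k}\int\varphi_k|\nabla\om|^2\dd t\le C(1+Y)\dd t+\dd M_k,
\qquad\langle M_k\rangle(t)\le Ct.
\]
Letting $k\to\infty$, we see that
\begin{equation}\label{apriori}
\sup_{t\le T}\|\om\|_H^2+\int_0^T\|\nabla\om\|_H^2\dd s
\end{equation}
is bounded in probability, uniformly for $\om_0$ in bounded subsets of $H$. In particular,
$U=\KK\om$.

{\it Step 3: general data.} Let $\chi$ be smooth, equal to $1$ for $x\le1$ and to $0$ for $x\ge2$.
The data $\om_0^n:=\tilde\om_0+\partial_x(\chi(x/n)m_0)$ have finite energy. They converge to $\om_0$
in $H$, because $m_0/x\in L^2(1,\infty)$ by Hardy's inequality. By \eqref{stab2} and the bound on
\eqref{apriori}, the corresponding solutions converge in probability in $C([0,T];X)$. By Fatou's
lemma, \eqref{apriori} is almost surely finite for the limit $\om$. By \eqref{BS1}, this limit solves
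\eqref{vort} in the sense of distributions.

Locally in $x$, we have $U\om\in L^2_tL^2$. Hence the usual It\^o formula gives \eqref{ito}, with
$h+F$ in place of $h$, for compactly supported $\varphi$. The general case follows by cut-offs and
dominated convergence, since $\|U_1\|_{L^\infty}\in L^2(0,T)$. The choice $\varphi=1$ shows that
$\|\om(t)\|$ is continuous. Together with continuity in $X$, this gives $\om\in C(\R_+;H)$. The
construction is measurable in $(\om_0,\xi)$. The strong Markov property follows from uniqueness and
the strong Markov property of $\xi$. \qed

\subsection{The energy of the stationary flow}

The functional $e\mapsto\int_\R\bar e_2\dd x$ is continuous and non-zero on $\VV$. Denote its value on
$e_j$ by $p_j$. Taking $N$ larger from the outset if necessary, we have
$s^2:=\sum_jb_j^2p_j^2>0$ under condition \eqref{nondeg}.

Suppose that the mean energy under $\mu$ is finite, and let $\om$ be a stationary solution. Then
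$\E\|m\|<\infty$. Also, $\E\|\RR\|_{L^1}\le C\,\E Y^2<\infty$ by Theorem~\ref{t:1}. Take
$\phi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and test \eqref{mean} against
$\phi_n(x):=\phi(x/n)$ on the time interval $[0,n]$:
\begin{multline*}
\int_\R\phi_n\big(m(n)-m(0)\big)\dd x
-\int_0^n\!\!\int_\R\big(m(c\phi_n'+\nu\phi_n'')+\RR\phi_n'\big)\dd x\dd t\\
=n\int_\R\phi_n\bar h_2\dd x+\int_\R\phi_n\bar\xi_2(n)\dd x.
\end{multline*}
Divide by $\sqrt n$. Since $\phi_n/\sqrt n\to0$ weakly in $L^2$ and the law of $m(n)$ does not depend
on $n$, the first term tends to $0$ in probability. The absolute value of the second has expectation
at most
\[
C\,\E\|m\|_{L^2(|x|\ge n)}+Cn^{-1/2}\E\|\RR\|_{L^1}\to0.
\]
The right-hand side, however, is Gaussian with variance tending to $s^2>0$, so it cannot tend to $0$
in probability. This contradiction proves the last assertion of Main Theorem. \qed

\begin{thebibliography}{GMR17}
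\addcontentsline{toc}{section}{Bibliography}

\bibitem[AM05]{AM05} A.~Afendikov and A.~Mielke. Dynamical properties of spatially non-decaying 2D
Navier--Stokes flows with Kolmogorov forcing in an infinite strip. \emph{J. Math. Fluid Mech.} 7 (2005).

\bibitem[BCK14]{BCK14} Y.~Bakhtin, E.~Cator, and K.~Khanin. Space-time stationary solutions for the
Burgers equation. \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem[BKS20]{BKS20} O.~Butkovsky, A.~Kulik, and M.~Scheutzow. Generalized couplings and ergodic
rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem[BL06]{BL06} Z.~Brze\'zniak and Y.~Li. Asymptotic compactness and absorbing sets for 2D
stochastic Navier--Stokes equations on some unbounded domains. \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem[EMS01]{EMS01} W.~E, J.~C.~Mattingly, and Ya.~Sinai. Gibbsian dynamics and ergodicity for the
stochastically forced Navier--Stokes equation. \emph{Comm. Math. Phys.} 224 (2001).

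\bibitem[FM95]{FM95} F.~Flandoli and B.~Maslowski. Ergodicity of the 2-D Navier--Stokes equation under
random perturbations. \emph{Comm. Math. Phys.} 172 (1995).

\bibitem[G24]{G24} P.~Gao. Polynomial mixing for the white-forced wave equation on the whole line.
arXiv:2412.13230.

\bibitem[GMR17]{GMR17} N.~Glatt-Holtz, J.~C.~Mattingly, and G.~Richards. On unique ergodicity in
nonlinear stochastic partial differential equations. \emph{J. Stat. Phys.} 166 (2017).

\bibitem[GS15]{GS15} Th.~Gallay and S.~Slijep\v{c}evi\'c. Uniform boundedness and long-time asymptotics
for the two-dimensional Navier--Stokes equations in an infinite cylinder. \emph{J. Math. Fluid Mech.}
17 (2015).

\bibitem[H02]{H02} M.~Hairer. Exponential mixing properties of stochastic PDEs through asymptotic
coupling. \emph{Probab. Theory Related Fields} 124 (2002).

\bibitem[HM06]{HM06} M.~Hairer and J.~C.~Mattingly. Ergodicity of the 2D Navier--Stokes equations with
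degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006).

\bibitem[K83]{K83} T.~Kato. On the Cauchy problem for the (generalized) Korteweg--de Vries equation.
In \emph{Studies in Applied Mathematics}, Academic Press, 1983.

\bibitem[KS12]{KS12} S.~Kuksin and A.~Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}.
Cambridge University Press, 2012.

\bibitem[KS17]{KS17} S.~Kuksin and A.~Shirikyan. Rigorous results in space-periodic two-dimensional
turbulence. \emph{Phys. Fluids} 29 (2017).

\bibitem[M02]{M02} J.~C.~Mattingly. Exponential convergence for the stochastically forced Navier--Stokes
equations and other partially dissipative dynamics. \emph{Comm. Math. Phys.} 230 (2002).

\bibitem[N22]{N22} V.~Nersesyan. Ergodicity for the randomly forced Navier--Stokes system in a
two-dimensional unbounded domain. \emph{Ann. Henri Poincar\'e} 23 (2022).

\bibitem[NP26]{NP26} V.~Nersesyan and T.~Pan. Polynomial mixing for the weakly damped stochastic
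nonlinear Schr\"odinger equation on the whole space. arXiv:2609.08935.

\bibitem[NZ23]{NZ23} V.~Nersesyan and M.~Zhao. Exponential mixing for the white-forced complex
Ginzburg--Landau equation in the whole space. arXiv preprint, 2023; \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem[NZ24]{NZ24} V.~Nersesyan and M.~Zhao. Polynomial mixing for the white-forced Navier--Stokes
system in the whole space. arXiv:2410.15727.

\bibitem[S76]{S76} D.~H.~Sattinger. On the stability of waves of nonlinear parabolic systems.
\emph{Adv. Math.} 22 (1976).

\bibitem[T84]{T84} R.~Temam. \emph{Navier--Stokes Equations: Theory and Numerical Analysis}.
North-Holland, 1984.

\bibitem[Z26]{Z26} M.~Zhao. Polynomial mixing for infinite-energy solutions of the white-forced
Navier--Stokes equation in an infinite pipe. arXiv:2610.15216.

\end{thebibliography}
\end{document}
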